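\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{pro}{Proposition}[section]

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Equiangular lines via three nodal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Liu proved that a second largest eigenvalue $\lambda<3/\sqrt2$ of a connected graph with maximum degree at most $\Delta$ has multiplicity $O_{\Delta,\lambda}(1)$, and deduced sharp results on equiangular lines. We give a short proof of these theorems, with a smaller multiplicity bound. If the multiplicity is large, then some eigenfunction is zero, positive and negative, respectively, along three long paths issuing from one vertex. The three paths form a tree whose spectral radius is too large. A refinement of the argument bounds the multiplicity by $11\Delta$ for all $\lambda<3/\sqrt2$, which makes the constants in the results on equiangular lines absolute.
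\end{abstract}

\section{Introduction}

Lines through the origin of $\mathbb R^d$ are \emph{equiangular} when all pairs of them meet at one and the same angle. The question of how many such lines there can be goes back to van Lint and Seidel \cite{vLS}. The answer has order $d^2$, by the upper bound of Gerzon (see \cite{LS}) and a construction of de Caen \cite{dC}.

Lemmens and Seidel \cite{LS} began the study of the largest size $N_\alpha(d)$ of such a family when the angle is prescribed to be $\arccos\alpha$, where $\alpha\in(0,1)$. They settled the case $\alpha=1/3$. Their conjecture for $\alpha=1/5$ was proved for large $d$ by Neumaier \cite{Neu}, and in full by Cao, Koolen, Lin and Yu \cite{CKLY}. For arbitrary $\alpha$, Bukh \cite{Bukh} obtained a bound linear in $d$, which was much improved by Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}. Jiang and Polyanskii \cite{JP} then identified the parameter that governs the growth rate.

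\begin{defn}[Spectral radius order]
For $\lambda>0$, let $\kappa(\lambda)$ be the least number of vertices of a graph whose largest adjacency eigenvalue is $\lambda$, with $\kappa(\lambda)=\infty$ when there is no such graph.
\end{defn}

The asymptotic problem was solved by Jiang, Tidor, Yao, Zhang and Zhao.

\begin{theorem}[{\cite[Theorem 1.2]{JTYZZ}}]\label{thm:JTYZZ}
Let $\alpha\in(0,1)$, $\lambda=\frac{1-\alpha}{2\alpha}$ and $\kappa=\kappa(\lambda)$. If $\kappa<\infty$, then $N_\alpha(d)=\bigl\lfloor\frac{\kappa(d-1)}{\kappa-1}\bigr\rfloor$ for all sufficiently large $d$. If $\kappa=\infty$, then $N_\alpha(d)=d+o_\alpha(d)$.
\end{theorem}

Their proof of the first statement needs $d$ doubly exponential in $\kappa$; see \cite{Balla,BB} for improvements. The error term in the second statement was conjectured to be $O_\alpha(1)$ \cite[Conjecture 6.1]{JTYZZ}, but Schildkraut \cite{Sch} found infinitely many angles for which this is false. Ge and Liu strengthened both statements in the range $\lambda<3/\sqrt2$.

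\begin{theorem}[{\cite[Theorem 2]{GL}}]\label{thm:main}
Let $\alpha,\lambda,\kappa$ be as in Theorem \ref{thm:JTYZZ}, and suppose that $\lambda\le\lambda_0<3/\sqrt2$. There is a constant $C_{\lambda_0}$, depending only on $\lambda_0$, for which the following hold.
\begin{itemize}
\item[(a)] If $\kappa<\infty$, then $N_\alpha(d)=\bigl\lfloor\frac{\kappa(d-1)}{\kappa-1}\bigr\rfloor$ whenever $d>C_{\lambda_0}\kappa$.
\item[(b)] If $\kappa=\infty$, then $d\le N_\alpha(d)\le d+C_{\lambda_0}$ for all $d\ge1$.
\end{itemize}
\end{theorem}

The purpose of this article is to give a short proof of Theorem \ref{thm:main}. The difficulty lies in an estimate for the multiplicity of the second eigenvalue, which answers \cite[Question 6.4]{JTYZZ} in this range. We prove it in the following form, where $n_\lambda$ is the same constant as in \cite{GL} (see Definition \ref{def:n}).

\begin{theorem}\label{thm:multi}
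Let $G$ be a connected graph with maximum degree at most $\Delta$ and with $\lambda_2(G)\le\lambda<3/\sqrt2$. Then the multiplicity of $\lambda_2(G)$ is at most
\[
1+\Delta+\Delta^2+\dots+\Delta^{n_\lambda+1}.
\]
\end{theorem}

This sum is at most $3n_\lambda\Delta^{n_\lambda+1}$, so Theorem \ref{thm:multi} implies the bound $2n_\lambda\Delta^{n_\lambda+3}(1+\Delta+\Delta^2)$ of \cite[Theorem 3]{GL}.

The proof in \cite{GL}, the only earlier one we know of, first bounds multiplicities in terms of the cyclomatic number. For this it constructs an eigenfunction with many nodal domains and applies the nodal count of Lin, Lippner, Mangoubi and Yau \cite{LLMY}. It then treats three families of bicyclic graphs by edge subdivision, and ends with a case analysis on the girth. Our proof needs none of these steps. We take one eigenfunction that vanishes on a ball, walk to the edge of its zero set, and continue from there into a positive and into a negative nodal domain. The three resulting paths are disjoint because the signs on them differ, so the cycles of the graph play no role.

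Several ingredients are borrowed. Forcing an eigenfunction to vanish by a dimension count, and then examining the adjacent nodal domains, is the method of Cheng \cite{Cheng} for surfaces and of van der Holst \cite{vdH} for planar graphs. That a small subgraph of large spectral radius bounds the multiplicity was observed by Balla and Buci\'c \cite{BB}. The use of the three-legged tree for this purpose is due to Ge and Liu \cite{GL}. The passage from Theorem \ref{thm:multi} to Theorem \ref{thm:main} is that of \cite{JTYZZ}, as it is in \cite{GL}. What we add is the way the tree is found.

With a little more work, the same idea removes the dependence on $\lambda$. The following result appears to be new, and is not used for Theorems \ref{thm:main} and \ref{thm:multi}.

\begin{theorem}\label{thm:uniform}
Let $G$ be a connected graph with maximum degree at most $\Delta$ and with $\lambda_2(G)<3/\sqrt2$. Then the multiplicity of $\lambda_2(G)$ is at most $11\Delta$. Consequently, $C_{\lambda_0}$ in Theorem \ref{thm:main} can be taken to be an absolute constant.
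\end{theorem}

The order of growth in $\Delta$ is optimal, since the second eigenvalue $0$ of the star $K_{1,\Delta}$ has multiplicity $\Delta-1$.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:radius} contains the one computation of a spectral radius that the short proof requires. Theorems \ref{thm:multi}, \ref{thm:main} and \ref{thm:uniform} are proved in Sections \ref{sec:multi}, \ref{sec:lines} and \ref{sec:uniform}, respectively.

\section{Notation and preliminaries}\label{sec:pre}

Graphs are finite and simple. For a graph $G$ with vertex set $V$, we write $A=A_G$ for its adjacency matrix and $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ for the eigenvalues of $A$. Whenever $\lambda_2(G)$ is mentioned, $G$ has at least two vertices. Vectors are regarded as real functions on $V$.

For $U\subseteq V$, let $G[U]$ be the induced subgraph, and let $N[U]$ consist of the vertices of $U$ and all their neighbors. We call $U$ \emph{connected} if $G[U]$ is connected. The ball $B_r(v)$ is the set of vertices at distance at most $r$ from $v$. The length of a path is its number of edges.

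\begin{defn}
The \emph{tripod} $\mathcal T_n$, for $n\ge1$, is the tree formed by three paths of length $n$ that start at a common vertex and are otherwise disjoint (see Figure \ref{fig}).
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \a/\s in {180/0,30/+,-30/-}{
  \draw (0,0)--(\a:3);
  \foreach \r in {1,2,3}{\node[dot,label=above:{$\s$}] at (\a:\r) {};}
}
\node[dot,label=below:{$w$}] at (0,0) {};
\end{tikzpicture}
\caption{The tripod $\mathcal T_3$, with the signs of the eigenfunction used in Section \ref{sec:multi}.}
\label{fig}
\end{figure}

\begin{defn}[Strong nodal domains]
The \emph{strong nodal domains} of $f:V\to\mathbb R$ are the vertex sets of the connected components of $G[\{f>0\}]$ and of $G[\{f<0\}]$.
\end{defn}

We use the following standard consequences of the min--max principle and the Perron--Frobenius theorem; see \cite[Chapters 2 and 3]{BH}.
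\begin{itemize}
\item[(F1)] $\lambda_1(G)$ is the maximum of $\ip{x}{Ax}/\ip{x}{x}$, and the maximum is attained at a nonnegative $x$. In particular, if $x\ge0$, $x\ne0$ and $Ax\ge\rho x$ pointwise, then $\lambda_1(G)\ge\rho$.
\item[(F2)] If $G$ is connected, then $\lambda_1(G)$ is simple and has a positive eigenfunction $\varphi$, and $\ip{y}{Ay}\le\lambda_2(G)\ip{y}{y}$ for all $y\perp\varphi$.
\item[(F3)] If $H$ is a subgraph of $G$, then $\lambda_1(H)\le\lambda_1(G)$. The inequality is strict when $G$ is connected and $H\ne G$.
\end{itemize}

\section{Spectral radius of tripods}\label{sec:radius}

It is known that $\lambda_1(\mathcal T_n)$ tends to $3/\sqrt2$; see \cite[Proposition 3.1]{GL}. We need only the lower bound, which a test function provides.

\begin{pro}\label{pro:T}
For each $\lambda<3/\sqrt2$ there is an $n\ge1$ with $\lambda_1(\mathcal T_n)>\lambda$.
\end{pro}

\begin{proof}
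Let $x$ take the value $2^{-j/2}$ at distance $j$ from the center of $\mathcal T_n$. As $n\to\infty$,
\[
\ip{x}{x}=1+3\sum_{j=1}^n2^{-j}\to4,\qquad
\ip{x}{Ax}=6\sqrt2\sum_{j=1}^n2^{-j}\to6\sqrt2 .
\]
The ratio tends to $3/\sqrt2$, and (F1) applies.
\end{proof}

\begin{defn}\label{def:n}
For $\lambda<3/\sqrt2$, let $n_\lambda$ be the least $n\ge1$ with $\lambda_1(\mathcal T_n)>\lambda$.
\end{defn}

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

We begin with two elementary lemmas. The first is essentially \cite[Lemmas 2.2 and 2.3]{BB}, stated so that it also serves in Section \ref{sec:lines}.

\begin{lemma}\label{lem:vanish}
Let $G$ be a graph and $\mu\in\mathbb R$. Suppose that there is a positive function $\varphi$ with $\ip{y}{Ay}\le\mu\ip{y}{y}$ for all $y\perp\varphi$. If $\lambda_1(G[U])>\mu$, then no nonzero solution of $Af=\mu f$ vanishes on $N[U]$.
\end{lemma}

\begin{proof}
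Put $Q(y)=\ip{y}{Ay}-\mu\ip{y}{y}$. By (F1), there is an $x\ge0$ supported in $U$ with $Q(x)>0$. Suppose that $f\neq0$ solves $Af=\mu f$ and vanishes on $N[U]$. The entries of $A$ are nonnegative, so $Q(|f|)\ge Q(f)=0$. Choose $c>0$ with $|f|-cx\perp\varphi$. The supports of $f$ and $x$ are disjoint and no edge joins them. Hence
\[
Q(|f|-cx)=Q(|f|)+c^2Q(x)>0,
\]
contrary to the hypothesis.
\end{proof}

By (F2), the hypothesis holds when $G$ is connected and $\mu=\lambda_2(G)$. Restriction to $N[U]$ is then injective on the eigenspace of $\mu$, so the multiplicity $m$ of $\mu$ satisfies
\begin{equation}\label{eq:small}
m\le|N[U]|\qquad\text{whenever }\lambda_1(G[U])>\mu .
\end{equation}

The second lemma records a familiar property of nodal domains.

\begin{lemma}\label{lem:nodal}
Let $Af=\mu f$, and let $w$ be a vertex such that $f(w)=0$ and $f$ is nonzero at some neighbor of $w$. Then there are connected sets $C_+$ and $C_-$ containing $w$ such that $f>0$ on $C_+\setminus\{w\}$, $f<0$ on $C_-\setminus\{w\}$, and $\lambda_1(G[C_\pm])>\mu$.
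\end{lemma}

\begin{proof}
The values of $f$ at the neighbors of $w$ add up to $\mu f(w)=0$, so both signs occur among them. Let $D$ be a strong nodal domain containing a neighbor at which $f>0$. Since $f\le0$ on $N[D]\setminus D$, we have $A_{G[D]}(f|_D)\ge\mu f|_D$, and (F1) gives $\lambda_1(G[D])\ge\mu$. The set $C_+=D\cup\{w\}$ is connected, so $\lambda_1(G[C_+])>\mu$ by (F3). The same argument for $-f$ gives $C_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Write $n=n_\lambda$ and $\mu=\lambda_2(G)$. Suppose that the multiplicity $m$ of $\mu$ exceeds $1+\Delta+\dots+\Delta^{n+1}$. Then $m>|B_{n+1}(v)|$ for every vertex $v$, and \eqref{eq:small} gives
\begin{equation}\label{eq:balls}
\lambda_1(G[B_n(v)])\le\mu\qquad\text{for every }v\in V.
\end{equation}

Fix a vertex $v$. Since $m>|B_n(v)|$, some nonzero eigenfunction $f$ of $\mu$ vanishes on $B_n(v)$. Take a shortest path from $v$ to the set $\{f\ne0\}$, and let $w$ be its last vertex but one. The part from $v$ to $w$ has length at least $n$, and $f$ vanishes on it. So there is a path $P_0$ of length $n$ starting at $w$ on which $f=0$.

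Apply Lemma \ref{lem:nodal} to $f$ and $w$. By \eqref{eq:balls} and (F3), neither $C_+$ nor $C_-$ is contained in $B_n(w)$. Being connected, these sets contain paths $P_+$ and $P_-$, respectively, of length $n$ starting at $w$.

Away from $w$, the function $f$ is zero on $P_0$, positive on $P_+$ and negative on $P_-$. The three paths therefore form a copy of $\mathcal T_n$ in $G[B_n(w)]$. Hence $\lambda_1(G[B_n(w)])\ge\lambda_1(\mathcal T_n)>\lambda\ge\mu$, which contradicts \eqref{eq:balls}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:lines}

This section follows the reduction in \cite[Section 3]{JTYZZ}. Given $N$ equiangular lines in $\mathbb R^d$ with angle $\arccos\alpha$, choose a unit vector on each. The \emph{associated graph} $G$ joins two of these vectors when their inner product is $-\alpha$. With $\lambda=\frac{1-\alpha}{2\alpha}$ and $J$ the all-ones matrix, their Gram matrix is $2\alpha M$, where
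\[
M=\lambda I-A_G+\tfrac12J.
\]
Thus $M$ is positive semidefinite of rank at most $d$. Conversely, every $N$-vertex graph for which $M$ has these two properties yields $N$ such lines.

Our only outside input beyond linear algebra is the switching theorem, which holds for all angles and originates in \cite{BDKS}. A quantitative version of it plays the same role in \cite{GL}.

\begin{theorem}[{\cite[Theorem 2.1]{JTYZZ}}]\label{thm:switch}
For each $\alpha\in(0,1)$ there is an integer $\Delta(\alpha)$ with the following property. For any equiangular lines with angle $\arccos\alpha$, in any dimension, the unit vectors can be chosen so that the associated graph has maximum degree at most $\Delta(\alpha)$.
\end{theorem}

Put $\alpha_*=1/(1+3\sqrt2)$ and $\Delta_*=\Delta(\alpha_*)$. The condition $\lambda<3/\sqrt2$ means that $\alpha>\alpha_*$, and the single constant $\Delta_*$ works for all such $\alpha$. Indeed, if $I+\alpha S$ is the Gram matrix of the chosen vectors, then
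\[
I+\alpha_*S=\frac{\alpha_*}{\alpha}(I+\alpha S)+\Bigl(1-\frac{\alpha_*}{\alpha}\Bigr)I
\]
is positive definite. It is therefore the Gram matrix of unit vectors in $\mathbb R^N$ with inner products $\pm\alpha_*$ and the same associated graph. Apply Theorem \ref{thm:switch} to these vectors, and make the same sign changes in the original ones.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with the lower bounds. The edgeless graph on $d$ vertices gives $N_\alpha(d)\ge d$. If $\kappa<\infty$, then $\kappa\ge2$ because $\lambda>0$. Take $j=\lfloor\frac{d-1}{\kappa-1}\rfloor$ disjoint copies of a $\kappa$-vertex graph of spectral radius $\lambda$, and add isolated vertices until there are $d-1+j$ vertices. Then $\lambda I-A_G$ is positive semidefinite of rank at most $d-1$, so $M$ is positive semidefinite of rank at most $d$. Hence
\[
N_\alpha(d)\ge d-1+j=\Bigl\lfloor\frac{\kappa(d-1)}{\kappa-1}\Bigr\rfloor .
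\]

For the upper bounds, Theorem \ref{thm:multi} supplies an integer $K$, depending only on $\lambda_0$, that bounds the multiplicity of $\lambda_2$ in all connected graphs with maximum degree at most $\Delta_*$ and $\lambda_2\le\lambda_0$. Consider $N$ lines whose associated graph $G$ has maximum degree at most $\Delta_*$.

\emph{Case 1: $\lambda_1(G)<\lambda$.} Then $M$ is positive definite, so $N\le d$.

\emph{Case 2: $\lambda_1(G)=\lambda$.} This requires $\kappa<\infty$. Let $j\ge1$ be the number of components of spectral radius $\lambda$. Each has at least $\kappa$ vertices, and their positive eigenfunctions form a basis of $\ker(\lambda I-A)$. As $\lambda I-A$ and $J$ are positive semidefinite, $\ker M=\ker(\lambda I-A)\cap\mathbf 1^\perp$, which has dimension $j-1$. Therefore $N-d\le j-1\le N/\kappa-1$, that is, $N\le\frac{\kappa(d-1)}{\kappa-1}$.

\emph{Case 3: $\lambda_1(G)>\lambda$.} Let $H=G[U]$ be a component with $\lambda_1(H)>\lambda$. Since $M$ is positive semidefinite, $\ip{y}{Ay}\le\lambda\ip{y}{y}$ for all $y\perp\mathbf1$. The min--max principle gives $\lambda_2(H)\le\lambda$, so $\dim\ker(\lambda I-A_H)\le K$. By Lemma \ref{lem:vanish} with $\varphi=\mathbf1$, restriction to $U=N[U]$ embeds $\ker(\lambda I-A)$ in $\ker(\lambda I-A_H)$. Hence
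\[
N-K\le\rank(\lambda I-A)\le\rank M+1\le d+1 .
\]

Altogether,
\begin{equation}\label{eq:final}
N_\alpha(d)\le\max\Bigl\{d+K+1,\ d-1+\Bigl\lfloor\frac{d-1}{\kappa-1}\Bigr\rfloor\Bigr\},
\end{equation}
where the second term is absent if $\kappa=\infty$. If $d>(K+2)\kappa$, the second term is at least the first. Both (a) and (b) follow with $C_{\lambda_0}=K+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

To dispense with $n_\lambda$, we replace each long leg of the tripod by a leg of any length that ends in a fork. The next proposition belongs to the structure theory of Woo and Neumaier \cite{WN} for graphs of spectral radius at most $3/\sqrt2$; we verify it directly.

\begin{pro}\label{pro:fork}
Suppose that three paths of positive length in $G$ start at $w$ and are otherwise disjoint. Suppose that the far end of each path has two designated neighbors, called its \emph{tips}, that lie on none of the paths. Different paths may share tips. If $U$ consists of the vertices of the paths and the tips, then $\lambda_1(G[U])\ge3/\sqrt2$.
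\end{pro}

\begin{proof}
Let $x(u)=2^{-j/2}$ when $u$ is $j$ steps from $w$ along one of the paths. For a tip $t$, let $x(t)$ be $2/5$ times the largest value of $x$ at an end having $t$ as a tip. The ratio $(A_{G[U]}x)(u)/x(u)$ is at least $3/\sqrt2$ at $w$, at least $\sqrt2+1/\sqrt2$ at inner vertices of the paths, at least $\sqrt2+4/5$ at their far ends, and at least $5/2$ at tips. None of these numbers is smaller than $3/\sqrt2$, so (F1) applies.
\end{proof}

Let $G$ be as in Theorem \ref{thm:uniform}, and let $\mathcal E$ be the eigenspace of $\mu=\lambda_2(G)$. Call a vertex $u$ \emph{quiet} for a subspace $\mathcal F\subseteq\mathcal E$ if every function in $\mathcal F$ vanishes on $B_1(u)$. A function in $\mathcal E$ that vanishes at $u$ and at all but one of its neighbors also vanishes at the last one. So we can make any given vertex quiet by passing to a subspace of codimension at most $\Delta$, and vertices that were quiet remain so. By Lemma \ref{lem:vanish},
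\begin{equation}\label{eq:quiet}
\lambda_1(G[U])\le\mu\quad\text{if all vertices of $U$ are quiet for some }\mathcal F\ne\{0\}.
\end{equation}

\begin{lemma}\label{lem:walk}
Let $v$ be quiet for $\mathcal F\ne\{0\}$, and let $C$ be a connected set containing $v$ with $\lambda_1(G[C])>\mu$. Then $G[C]$ contains an induced path $P$ from $v$ to a vertex $w\ne v$ such that all vertices of $P$ except $w$ are quiet for $\mathcal F$, every function in $\mathcal F$ vanishes on $P$, and some $f\in\mathcal F$ takes both signs on the neighbors of $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:quiet}, some vertex of $C$ is not quiet. Let $P$ be a shortest path in $G[C]$ from $v$ to the set of such vertices, and let $w$ be its end. The predecessor of $w$ is quiet, so $\mathcal F$ vanishes at $w$ as well as on the rest of $P$. Since $w$ is not quiet, some $f\in\mathcal F$ is nonzero at a neighbor of $w$. The values of $f$ at these neighbors add up to zero, so both signs occur.
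\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose that $\dim\mathcal E>11\Delta$. Let $v$ be a vertex of maximum degree. Make $v$ and three of its neighbors quiet (all of its neighbors, if there are fewer than three). This leaves a subspace $\mathcal F_1$ of dimension greater than $7\Delta$.

Lemma \ref{lem:walk} with $C=V$ gives a path $P_0$ from $v$ to a vertex $w$, and a function $f\in\mathcal F_1$. Among the neighbors of $w$, the function $f$ takes a zero, a positive and a negative value. So $w$, and hence $v$, has degree at least three. As $P_0$ is induced, two of the three chosen neighbors of $v$ lie off $P_0$. Take them as the tips of $P_0$, and note that $f$ vanishes at both.

Next make $w$ quiet, leaving $\mathcal F_2\subseteq\mathcal F_1$ of dimension greater than $6\Delta$. Let $C_\pm$ be the sets given by Lemma \ref{lem:nodal} for $f$ and $w$. Lemma \ref{lem:walk}, applied to $\mathcal F_2$, $w$ and $C_\pm$, gives paths $P_\pm$ in $C_\pm$ from $w$ to vertices $w_\pm$. It also gives two neighbors of $w_\pm$ at which some function in $\mathcal F_2$ is nonzero. Take these as the tips of $P_\pm$.

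The signs of $f$ show that $P_0,P_+,P_-$ meet only at $w$, and that the tips of $P_0$ lie on none of them. The tips of $P_\pm$ lie on none of them either, because $\mathcal F_2$ vanishes on all three paths.

Finally, make $w_+$, $w_-$ and the at most four tips of $P_+$ and $P_-$ quiet. This costs at most $6\Delta$ dimensions, so the remaining subspace is nonzero. All tips and all vertices of the three paths are quiet for it. By Proposition \ref{pro:fork}, they induce a subgraph of spectral radius at least $3/\sqrt2>\mu$, which contradicts \eqref{eq:quiet}.

For the last assertion of the theorem, take $K=11\Delta_*$ in Section \ref{sec:lines}.
\end{proof}

With this choice of $K$, inequality \eqref{eq:final} gives
\[
N_\alpha(d)\le\Bigl\lfloor\frac{\kappa(d-1)}{\kappa-1}\Bigr\rfloor+11\Delta_*+2
\]
for all $d\ge1$ and all $\alpha>1/(1+3\sqrt2)$ with $\kappa<\infty$. In this range of angles, it answers \cite[Question 2]{GL2} affirmatively.

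\end{document}
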